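# The entropic boundary law in BF theory for arbitrary topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the entanglement of regularized physical states of BF theory for any compact Lie group $G$, in any dimension, and for regions of any topology. For a cut of a triangulation with $V_b$ boundary vertices, and flatness imposed to accuracy $\epsilon$, we prove that the entropy is $(V_b\dim G-\gamma)\log(1/\epsilon)+O(\log\log(1/\epsilon))$. No assumption is made on the singularities of the space of flat connections. The rescaled entanglement spectrum converges, and for the flat state the null sets of its limit depend only on the topology. When singular connections are negligible, $\gamma$ is given by twisted cohomology. We evaluate it on all closed oriented surfaces and find the finite part of the entropy for cuts into hyperbolic pieces. On the Heisenberg manifold, $\gamma=4/3$ and the double logarithm is present.

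## Introduction

Entanglement reveals where a gauge theory keeps its degrees of freedom. For quantum gravity, BF theory is the natural test case, since it describes gravity in three dimensions and underlies spin foam models in four. Livine and Terno [1] showed that the completely flat $\mathrm{SU}(2)$ state on a graph has entropy $(V_b-1)\log\Delta_J$. Here $V_b$ counts boundary vertices, $J$ is a spin cut-off, and $\Delta_J=\sum_{j\le J}(2j+1)^2$. That state has trivial holonomy around every loop. They left open the case of a region containing non-contractible cycles with free holonomy.

For finite gauge groups the role of topology is now well understood [2–4]. The most general treatment is that of Yagi and Gong [5], who obtain the entanglement structure in any dimension from the van Kampen theorem.

Less is known for continuous groups. Donnelly [6] decomposed the entropy of a general gauge-invariant state into boundary and bulk terms, and Fliss and Vitouladitis [7] treated Abelian BF theories. Radičević [8] found a logarithmic term at weak coupling on topologically trivial lattices. Balasubramanian and Cummings [9] derived an entropy formula for continuous groups in two space dimensions, using a renormalized trace.

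To our knowledge, none of these works gives the boundary law for a non-Abelian Lie group and general topology. The obstacle is that flat connections form a singular variety. The same obstacle arises for the BF partition function, whose divergence Bonzom and Smerlak [10] expressed through twisted cohomology when the singularities can be neglected.

In this paper we prove the boundary law without neglecting them. We first reduce the whole entanglement spectrum to a classical distribution on the boundary, and then control that distribution by semialgebraic geometry. We evaluate the topological term when the singularities are harmless, settle the torus example of [1], and show on a 3-manifold that singularities can change the leading coefficient.

## I. An Overview of Regularized BF States

### A. Flat connections and physical states

Let $G$ be a compact group of unitary matrices, of dimension $d\ge1$, and let $|\cdot|$ be the Hilbert–Schmidt norm. Space is described by a finite connected two-complex $K$, such as the 2-skeleton of a triangulated manifold of any dimension. We write $\Gamma=\pi_1(K)$.

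A connection $g\in G^E$ assigns a holonomy to each of the $E$ oriented edges. A physical state is formally $\Phi(g)\prod_f\delta(g_f)$, where $g_f$ is the holonomy around the face $f$. We take $\Phi$ to be a gauge-invariant polynomial in the matrix elements and their conjugates, that is, a finite combination of spin networks. We assume that it does not vanish on all flat connections. The flat state has $\Phi=1$.

We regularize with the Wilson action:
$$
\psi_\epsilon(g)=\mathcal N^{-1/2}\,\Phi(g)\,e^{-Q(g)/2\epsilon^2},\qquad Q(g)=\sum_f|g_f-1|^2 . \tag{1}
$$
This regulator is local and requires no choice of independent loops. We put
$$
\mu_\epsilon=|\psi_\epsilon|^2dg,\qquad L=\log(1/\epsilon).
$$
The lattice is fixed and $\epsilon\to0$. Constants $C$ may depend on everything except the regulator, and $\asymp$ means equality up to such factors.

### B. A word on finite groups

For finite $G$ no regulator is needed. The two sides of a cut share the boundary holonomies exactly, and the reduced density matrix is block diagonal in them [5]. For the flat state each block has rank one, so the entanglement is a classical Shannon entropy. The same mechanism works for Rokhsar–Kivelson wave functions [11].

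For a Lie group the boundary holonomies agree only approximately, and the blocks overlap. Their distribution may also concentrate on several scales at once. We shall show that the classical reduction survives with a bounded error.

## II. Entanglement: the Boundary Law and its Topological Correction

### A. The setting: cuts and the interface graph

A *cut* divides the edges into two sets $A$ and $B$. As in [1], $\rho_A$ is obtained by integrating out the holonomies in $B$, and $S_A=-\operatorname{tr}\rho_A\log\rho_A$. If $\lambda_i$ are the eigenvalues of $\rho_A$, the *entanglement energy* $\mathcal E$ is the random variable equal to $-\log\lambda_i$ with probability $\lambda_i$. Its mean is $S_A$.

The $V_b$ boundary vertices are those touching both $A$ and $B$. A face is *mixed* if it has edges in both. The cut is *simple* if the boundary of each mixed face consists of one arc in $A$ and one arc in $B$.

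On a triangulation every cut is simple. On a cubical lattice the regions of [1], formed by all edges joining a chosen set of vertices, also give simple cuts. Cuts are assumed simple everywhere except in Sec. III A.

In each mixed face draw a chord joining the two ends of the arcs. The boundary vertices and the chords form the *interface graph* $I$, with components $I_1,\dots,I_c$. Let $\Gamma_j\subset\Gamma$ be the image of $\pi_1(I_j)$, defined up to conjugation. We call $(\Gamma;\Gamma_1,\dots,\Gamma_c)$ the *topological data* of the cut.

For example, let $A$ be the edge set of a full subcomplex forming a codimension-zero submanifold of a closed triangulated manifold. Then $I$ is the 1-skeleton of its boundary, possibly with repeated edges, and the $I_j$ correspond to the boundary components.

### B. Computing the entanglement spectrum

Write $g=(a,b)$ for the holonomies in $A$ and $B$. Let $\alpha_f(a)$ and $\beta_f(b)$ be the holonomies along the two arcs of a mixed face, taken with the same endpoints. Collect their entries into vectors $\alpha,\beta\in\mathbb R^N$. Since $|\alpha_f\beta_f^{-1}-1|=|\alpha_f-\beta_f|$, we have
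$$
\psi_\epsilon(a,b)=\Psi(a,b)\,e^{-|\alpha(a)-\beta(b)|^2/2\epsilon^2}.
$$
The factor $\Psi$ is $\Phi$ times a function of $a$ and a function of $b$. Hence all the functions $\Psi(\cdot,b)$ lie in a space $\mathcal V$ whose dimension is bounded independently of $\epsilon$.

Introduce the labels $\ell=\lfloor\alpha/\epsilon\rfloor$ and $\ell'=\lfloor\beta/\epsilon\rfloor$ in $\mathbb Z^N$. Let $p_\ell$ be the law of $\ell$ under $\mu_\epsilon$, and let $\mathsf H$ denote Shannon entropy. Appendix A 1 shows that $\mathbb E\,Q\le C\epsilon^2$, so $\mathbb E|\ell-\ell'|\le C$. By Holevo's bound [12], $S_A$ is at least the mutual information of the two labels. Therefore
$$
S_A\ge \mathsf H(\ell)-\mathsf H(\ell-\ell')\ge \mathsf H(\ell)-C. \tag{2}
$$

For the opposite bound, fix $\ell$ and $b$, and put $\xi=\alpha/\epsilon-\ell\in[0,1)^N$ and $z=\beta/\epsilon-\ell$. As a function of $a$, the part of the state with label $\ell$ is proportional to
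$$
1_\ell\,\Psi(\cdot,b)\,e^{-|\xi|^2/2}\,e^{\xi\cdot z}.
$$
Let $\mathcal V_{\ell,k}$ be spanned by $1_\ell\, e^{-|\xi|^2/2}\mathcal V$ times the polynomials in $\xi$ of degree at most $k$. Let $P_{\ell,k}$ project onto $\mathcal V_{\ell,k}\ominus\mathcal V_{\ell,k-1}$. Its rank is at most $C(k+1)^N$.

Truncating the series of $e^{t}$ at degree $k$ gives a relative error of at most
$$
e^{|t|}\frac{|t|^{k+1}}{(k+1)!}\le e^{3|t|}2^{-k-1}.
$$
This bound is pointwise in $a$, so it holds however singular the distribution of $\alpha$ may be. The normalized vector above therefore has weight at most $e^{C|z|}4^{-k}$ in degrees above $k$, and its mean degree is at most $C(1+|z|)$. Since $|z|\le\sqrt N+\sqrt Q/\epsilon$, averaging over $\ell$ and $b$ gives
$$
\sum_{\ell,k}k\operatorname{tr}\rho_AP_{\ell,k}\le C. \tag{3}
$$

Let $e_i$ be the eigenvectors of $\rho_A$. Following Nussbaum and Szkoła [13], give $(i,\ell,k)$ the probability $\lambda_i\langle e_i|P_{\ell,k}|e_i\rangle$. The marginals of $i$ and $\ell$ are $\lambda_i$ and $p_\ell$. With $q_k=2^{-k}(k+1)^{-N}$,
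$$
\mathbb E\,\frac{p_\ell q_k}{\lambda_i}\le\sum_{\ell,k}p_\ell\, q_k\operatorname{rank}P_{\ell,k}\le C .
$$
Together with (3), this bounds the mean of the positive part of $\log(p_\ell/\lambda_i)$. Its full mean is $S_A-\mathsf H(\ell)$, which is bounded below by (2). So the negative part also has bounded mean, and we have proved:

**Result 1.** *The entanglement energy and the boundary label can be coupled so that $\mathbb E\,|\mathcal E+\log p_\ell|=O(1)$. In particular, $S_A=\mathsf H(\ell)+O(1)$.*

### C. The boundary law

The coefficient of $L$ in the entropy is thus an information dimension, in the sense of Rényi [14], of the connection $\alpha$ on $I$. Gauge invariance makes $V_b-c$ of its holonomies Haar distributed. The others are holonomies around loops, and are governed by the $\Gamma_j$. Their analysis in Appendix A gives our main result.

**Result 2.** *Let $n_j$ be the least number of generators of $\Gamma_j$. For every $G$, $K$, $\Phi$ and simple cut:*

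*(i) The variable $dV_b-\mathcal E/L$ converges in law to a probability measure $\tau$ on $[\,d(c-\sum_j n_j),\,dc\,]$. If $\gamma$ is the mean of $\tau$, then*
$$
S_A=(dV_b-\gamma)\,L+O(\log L). \tag{4}
$$

*(ii) For $\Phi=1$, any two cuts with isomorphic topological data have limit laws satisfying $C^{-1}\tau\le\tau'\le C\tau$.*

*(iii) If all $\Gamma_j$ are trivial, then $S_A=d(V_b-c)L+O(1)$.*

The state of [1] corresponds to a simply connected complex whose faces are the independent loops used there. It has $c=1$, so (iii) recovers $3(V_b-1)\log J$ with $J\sim1/\epsilon$.

Particles away from the cut can be included. On any unmixed face, replace $|g_f-1|^2$ by the squared distance from $g_f$ to a conjugacy class, and assume $\Phi\ne0$ somewhere on $\{Q=0\}$. The proofs of Result 1 and of (i) and (iii) are unchanged, with these faces removed in defining $\Gamma$.

To evaluate $\gamma$, let $\mathcal F=\{Q=0\}$. For $\phi\in\mathcal F$, let $\mathfrak g_\phi$ be the Lie algebra with the adjoint action of $\phi$. Call $\phi$ *regular* if $\mathcal F$ is a manifold near $\phi$ whose tangent space is the space of $\mathfrak g_\phi$-valued cocycles. This space is the kernel of the Hessian of $Q$.

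Call $(\Gamma,G)$ *regular* if, for $\Phi=1$, every weak limit of $\mu_\epsilon$ is carried by regular connections. By Appendix A 4 this does not depend on $K$. Laplace's method then gives a unique limit $\mu_0$, with a positive density on the regular components of largest dimension. Define
$$
\gamma(\phi)=\sum_j\dim H^0(\Gamma_j;\mathfrak g_\phi)-\operatorname{rank}\Big(H^1(\Gamma;\mathfrak g_\phi)\to\bigoplus_jH^1(\Gamma_j;\mathfrak g_\phi)\Big). \tag{5}
$$

**Result 3.** *If $(\Gamma,G)$ is regular and $\int|\Phi|^2d\mu_0>0$, then $\tau$ is the law of $\gamma(\phi)$ under the normalized measure $|\Phi|^2\mu_0$. The error in (4) is then $O(1)$.*

### D. Surfaces and renormalized entanglement

Now let $G$ be connected and semisimple, of rank $r$, and let $K$ be a closed oriented surface $\Sigma$. Suppose that $I$ is a union of disjoint circles, so that there are $V_b$ chords. Let $b_0$ of the circles be contractible, and let the other $b_1$ fall into $m$ isotopy classes. Appendix B proves regularity and evaluates (5).

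**Result 4.** *In every genus, for every $\Phi$ with $\int|\Phi|^2d\mu_0>0$,*
$$
S_A=\big[\,d\,(V_b-b_0)-r\,(b_1-m)\,\big]L+O(1).
$$

The subtraction of one vertex in [1] is therefore specific to contractible boundaries. A non-contractible circle costs nothing, unless it is parallel to one already counted, in which case it costs $r$.

We can go further when every piece cut out by $I$ has negative Euler characteristic, and we can do so with the cut-off of [1] itself. Consider the flat state $\prod_f w(g_f)$. Here $w$ is continuous, real, central and positive definite, with $\int w^2=1$. Let $\mathcal K_w$ be convolution by $w$. As the regulator is removed, we require
$$
w^2\to\delta\ \text{ weakly},\qquad \|\mathcal K_w\|_1\|\mathcal K_w\|_\infty\le C, \tag{6}
$$
where $\|\cdot\|_p$ denotes a Schatten norm.

The Wilson weight and the heat kernel satisfy (6), because for them the product of norms is $w(1)\int w$. So does $\Delta_J^{-1/2}\sum_{j\le J}(2j+1)\chi_j$, for which $\mathcal K_w$ is a multiple of a projector. Put $s_w=-\operatorname{tr}\mathcal K_w^2\log\mathcal K_w^2$. For the spin cut-off, $s_w=\log\Delta_J$.

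Let $h_j$ be the holonomy around $I_j$, and let $R$ run over irreducible representations. Define
$$
\varrho(h)=\frac{1}{\sum_R d_R^{\chi(\Sigma)}}\prod_{\text{pieces }X}\Big(\sum_R d_R^{\chi(X)}\prod_{I_j\subset\partial X}\chi_R(h_j)\Big), \tag{7}
$$
with each circle oriented as part of $\partial X$. This is the density of the boundary holonomies of a random flat connection [17, 18].

**Result 5.** *If every piece has negative Euler characteristic, then for every regulator satisfying (6),*
$$
S_A=V_b\,s_w-\int_{G^c}\varrho\log\varrho\;dh+o(1).
$$

The renormalized entanglement $\lim(S_A-V_bs_w)$ is thus independent of both the lattice and the regulator.

## III. Some Examples of Entanglement

In this section $G=\mathrm{SU}(2)$, viewed as the unit quaternions. We write $x=\cos a+X$ and $y=\cos b+Y$, and let $\vartheta$ be the angle between $X$ and $Y$. Haar measure is proportional to $|X|^2|Y|^2\sin\vartheta\,da\,db\,d\vartheta$.

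### A. The torus with a single face

The example posed in [1] has two edges $x\in A$ and $y\in B$, and one face $xyx^{-1}y^{-1}$. This cut is not simple, but a direct argument works for every $\Phi$. We have $Q=8|X|^2|Y|^2\sin^2\vartheta$. Integrating over $\vartheta$ shows that $\mathcal N\asymp\epsilon^2$ and that $(a,b)$ has a bounded density.

For a lower bound, discretize at scale $\epsilon$ the projectors onto the axes of $X$ and $Y$. The first axis is uniformly distributed, so its label has entropy $2L+O(1)$. The difference of the labels has bounded entropy, because
$$
\mathbb E\log\Big(1+\frac{\sin\vartheta}{\epsilon}\Big)\le\mathbb E\log\Big(1+\frac{\sqrt Q}{\epsilon}\Big)-\mathbb E\log(|X||Y|)\le C .
$$
As in (2), $S_A\ge2L-C$.

For an upper bound, set $v=\log\tan(a/2)$. Multiplication by $\sin^{3/2}a$ identifies $L^2(\mathrm{SU}(2))$ with $L^2(S^2)\otimes L^2(\mathbb R,dv)$. Since $\partial_vQ=2Q\cos a$, the mean of the oscillator energy $-\partial_v^2+v^2$ is bounded. The second factor therefore has bounded entropy.

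On the sphere, $|\nabla Q|\le C\sqrt Q$ gives $\langle-\nabla^2\rangle\le C\epsilon^{-2}$. The first factor thus has entropy at most $\log\operatorname{tr}e^{\epsilon^2\nabla^2}+C=2L+O(1)$. Subadditivity now yields
$$
S_A=2L+O(1).
$$
The two dual cycles share an axis of rotation, while their angles contribute only a bounded amount.

### B. A surface of genus two

Cut a surface of genus two into two one-holed tori. In terms of the class angle $\theta\in(0,\pi)$ of the boundary, each piece contributes to (7) the factor
$$
\sum_{n\ge1}\frac{\sin n\theta}{n\sin\theta}=\frac{\pi-\theta}{2\sin\theta}.
$$
The normalization is $\pi^2/6$. With $v=1-\theta/\pi$, the Fourier series of $\log\sin\pi v$ gives
$$
\int\varrho\log\varrho=\int_0^13v^2\log\frac{3v^2}{2\sin^2\pi v}\,dv=\log6-\frac23+\frac{3\zeta(3)}{\pi^2}.
$$
With the spin cut-off, Result 5 reads
$$
S_A=V_b\log\Delta_J-\log6+\frac23-\frac{3\zeta(3)}{\pi^2}+o(1).
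$$

### C. The Heisenberg manifold

For four-dimensional BF theory, take space to be the torus bundle over the circle with
$$
\Gamma=\langle x,y\mid [x,z],[y,z]\rangle,\qquad z=[x,y].
$$
Let $A$ be the region between two fibres, so that $c=2$ and $\Gamma_1=\Gamma_2=\langle x,z\rangle$. At a generic flat connection $z=1$, and (5) gives $2-1=1$.

This is not the correct coefficient. The state spreads its weight evenly over all scales between $\epsilon^{1/3}$ and $1$ around the central connections. Appendix C proves the following.

**Result 6.** *For $\Phi=1$ and every simple cut with these topological data, $\tau$ is uniform on $[1,5/3]$ and*
$$
S_A=\Big(3V_b-\frac43\Big)L+\log L+O(1).
$$

So the error term in (4) cannot be improved in general. Unlike in [1], the spectrum here is not flat even at leading order.

## IV. Conclusions

The entropic boundary law holds for every compact Lie group, in every dimension, and for every cut of a triangulation. Each boundary vertex contributes $\dim G$ to the coefficient of $\log(1/\epsilon)$, and the correction lies in a range fixed by topology. The correction is cohomological when singular connections are negligible. Otherwise it can be fractional and come with a double logarithm.

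Some questions remain. When $\tau$ is not a point mass, we have shown that its null sets are topological, but not that its mean always is. We have not treated general non-simple cuts, or particles lying on the cut as in [1]. Our estimates hold on a fixed lattice and are not uniform under refinement.

## Appendix A: Detailed Proof of Results 2 and 3

### 1. Semialgebraic integrals

A compact matrix group is a real algebraic set. Up to a null set, $G^E$ is a finite union of semialgebraic graphs over coordinate planes, on which Haar measure has a bounded semialgebraic density.

We use the following theorem [15]. The volume of a semialgebraic family of sets of finite volume is a polynomial in finitely many globally subanalytic functions of the parameter and their logarithms.

Put $L_u=\log(1/u)$. By Puiseux expansion, a finite integral of a nonnegative semialgebraic function, depending on one parameter $u\to0$, either vanishes for small $u$ or equals
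$$
u^a\big(P(L_u)+O(u^\eta)\big), \tag{A1}
$$
with $P$ a nonzero polynomial and $\eta>0$.

Define
$$
W(u)=\int_{Q\le u^2}|\Phi|^2dg>0,\qquad \nu_u=W(u)^{-1}\,1_{Q\le u^2}\,|\Phi|^2dg .
$$
Then (A1) has three consequences.

- **(T1)** $W(su)\le Cs^CW(u)$ for $s\ge1$.
- **(T2)** The $\nu_u$-probability of a semialgebraic event converges, with error $O(1/L_u)$.
- **(T3)** If $0<F\le1$ is semialgebraic in $(g,u)$ and $\mathbb E\log(1/F)=O(L_u)$, then this mean is $aL_u+O(1)$ for some $a$. In particular it is bounded if $1/F$ is tight and at most a power of $1/u$.

For (T3), write $\log(1/F)=\int_F^1dt/t$, so that the mean is a ratio of two expressions (A1).

The identity
$$
e^{-Q/\epsilon^2}=\int_0^\infty1_{Q\le s^2\epsilon^2}\,2s\,e^{-s^2}ds
$$
exhibits $\mu_\epsilon$ as a mixture of the $\nu_u$, with $u=s\epsilon$. By (T1), $\mathcal N\asymp W(\epsilon)$, and $s$ has density at most $Cs(1+s)^Ce^{-s^2}$. Hence all moments of $s$, of $\log s$ and of $Q/\epsilon^2\le s^2$ are bounded.

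### 2. Masses of small balls

Let $\nu,\nu'$ be finite measures on $\mathbb R^N$. If $Y$ is covered by $n$ sets of diameter $u$, and $t\ge1$, then
$$
\int_Y\frac{d\nu(x)}{\nu(B(x,u))}\le n,\qquad
\int\frac{\nu'(B(x,tu))}{\nu(B(x,u))}\,d\nu(x)\le Ct^N\nu'(\mathbb R^N). \tag{A2}
$$
In the first inequality each covering set contributes at most one. For the second, divide space into cubes of diameter $u$. Each contributes at most the $\nu'$-mass of its $tu$-neighbourhood, and these neighbourhoods overlap at most $Ct^N$ times. We combine (A2) with $\mathbb E\log_+X\le\log(1+\mathbb EX)$.

For a vector-valued function $h$ of the connection, put
$$
m_u[h](g)=\nu_u\{g':|h(g')-h(g)|\le u\},\qquad \iota_u[h]=-\log m_u[h].
$$
Write $X\simeq Y$ if $\mathbb E|X-Y|$ is bounded. By (A2), changing the radius of the ball by a constant factor preserves $\iota_u$ up to $\simeq$. Consequently $\iota_u[h]\simeq\iota_u[h']$ whenever $h$ and $h'$ are Lipschitz functions of each other up to errors $O(u)$.

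We claim that $\iota_u[\alpha]\simeq-\log p_\ell$ under the joint law of $(g,u)$. A cube of side $\epsilon$ is covered by $C(1+1/s)^N$ sets of diameter $u$. Hence
$$
\mathbb E\big[\,p_\ell/m_u[\alpha]\;\big|\;u\,\big]\le C(1+1/s)^N .
$$
Conversely, $\nu_u\le e^{s^2}\mathcal N\,W(u)^{-1}\mu_\epsilon$, so
$$
m_u[\alpha]\le Ce^{s^2+s}(1+1/s)^C\,\tilde p_\ell,\qquad \tilde p_\ell=\sum_{k\in\mathbb Z^N}e^{-|k-\ell|}p_{k}.
$$
Since $\mathbb E[\tilde p_\ell/p_\ell]\le C$, the claim follows from the moment bounds on $s$.

Choose a root and a maximal tree in each $I_j$. The connection $\alpha$ is equivalent, through word maps, to two sets of variables: the $V_b-c$ holonomies from the roots to the other vertices, and the holonomies $h$ around the independent loops at the roots. Gauge transformations at the other vertices fix $h$ and translate the first set. That set is therefore Haar distributed and independent of $h$. With Result 1, we obtain
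$$
\mathcal E\simeq\iota_u[\alpha]\simeq d(V_b-c)L+\iota_u[h]. \tag{A3}
$$
As $L_u\simeq L$, it remains to study $\iota_u[h]$ under $\nu_u$ as $u\to0$.

### 3. Existence of the limit

A word that is trivial in $\Gamma$ is a product of conjugates of faces. Its holonomy is therefore $1+O(u)$ on $\{Q\le u^2\}$. It follows that $h$ is determined up to $O(u)$ by $\sum_j n_j$ group elements. Covering their range and using (A2), we get
$$
\iota_u[h]\ge0,\qquad \mathbb E\Big(\iota_u[h]-dL_u\sum_j n_j\Big)_+\le C. \tag{A4}
$$
This proves Result 2(iii) and the claimed range of $\tau$.

In the charts above,
$$
W(u)\,m_u[h](g)=CM,\qquad M=\int_{[0,1]^D}F_0(g,u,y)\,dy,
$$
where $0\le F_0\le1$ is semialgebraic. The integral $M$ need not be semialgebraic, but we can approximate it by a function that is. Define successively
$$
F_{k}=\sup_{0<t\le1}\;t\cdot\operatorname{length}\{y_{k}\in[0,1]:F_{k-1}\ge t\}.
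$$
Each set here is a union of boundedly many intervals with semialgebraic endpoints. So every $F_k$ is semialgebraic. Moreover,
$$
F_{k}\le\int_0^1 F_{k-1}\,dy_{k}\le\int_0^1\min(1,F_{k}/t)\,dt=\omega(F_{k}),
$$
where $\omega(t)=t(1+\log(1/t))$ is increasing and concave on $[0,1]$. Applying Jensen's inequality $D$ times gives, for $F=F_D$,
$$
F\le M\le F\big(1+\log(1/F)\big)^D .
$$

By (A1) and (A4), $\mathbb E\log(1/M)=O(L_u)$. The last display implies $\log(1/F)\le2\log(1/M)+C$, and then
$$
\mathbb E\,|\log M-\log F|=O(\log L_u).
$$
Also $\log W=-aL_u+O(\log L_u)$. Hence
$$
\mathbb E\,\big|\iota_u[h]+aL_u-\log(1/F)\big|=O(\log L_u).
$$

For rational $t$ the event $F\ge u^t$ is semialgebraic, so its probability converges by (T2). Thus $\log(1/F)/L_u$, which is tight, converges in law. Its mean converges at rate $O(1/L_u)$ by (T3). Finally, (A4) gives uniform integrability, so the limit of the means is the mean of the limit. This proves Result 2(i).

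### 4. Topological invariance

A *model* of the topological data is a finite presentation of $\Gamma$, with generators $x$, together with finite lists of words $v_j$ generating conjugates of the $\Gamma_j$. Let $Q(x)$ be the sum of the squared distances of the relators from $1$. Give $(x,q_1,\dots,q_c)$ the normalized Haar measure $\nu_u$ on $\{Q\le u^2\}$, and put
$$
h=\big(q_j\,v_j(x)\,q_j^{-1}\big)_j .
$$
For $\Phi=1$ the lattice is a model: fix the gauge along a maximal tree of $K$, then apply a random gauge transformation.

Take two models, and words such that $x'=\theta(x)$ and $x=\theta'(x')$ in $\Gamma$. Extend $\nu_u$ to the variables $(x,x')$ by taking the entries of $x'\theta(x)^{-1}$ independent and uniform within distance $u$ of $1$. Extend $\nu'_u$ symmetrically. These extensions do not change the masses $m_u$.

Since trivial words have holonomy $1+O(u)$, the support of each measure lies in that of the other at scale $Cu$. By (T1),
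$$
\nu_u\le C\nu'_{Cu},\qquad \nu'_u\le C\nu_{Cu}. \tag{A5}
$$
Multiplying each $q_j$ by a word in $x$ preserves Haar measure. After doing so, $h$ and $h'$ are words in each other up to $O(u)$. Then (A2) and (A5) give
$$
\iota_u[h]\simeq\iota'_{Cu}[h']\quad\text{under }\nu_u, \tag{A6}
$$
and symmetrically. Equations (A5) and (A6) prove Result 2(ii).

Regularity of a representation does not depend on the presentation. So (A5) also shows that regularity of $(\Gamma,G)$ and the null sets of $\mu_0$ are independent of $K$.

### 5. The regular case

Let $\mathcal F_i$ be the finitely many regular components of least codimension $k$. Laplace's method on their compact subsets, together with regularity, gives three facts:

- $W(u)\asymp u^k$;
- $\nu_u$ converges to the normalized measure $|\Phi|^2\mu_0$;
- the variable $\Lambda=1+\operatorname{dist}(g,\bigcup\mathcal F_i)/u$ is tight.

By (T3), $\mathbb E\log\Lambda\le C$.

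Let $\kappa_i=\dim\alpha(\mathcal F_i)$. By analyticity this is the rank of $\alpha|_{\mathcal F_i}$ almost everywhere. Let $\kappa(g)$ be the value $\kappa_i$ of the component nearest to $g$. We show that $\iota_u[\alpha]\simeq\kappa(g)L_u$.

*Upper bound.* A bounded semialgebraic set of dimension $\kappa$ is covered by $Cu^{-\kappa}$ sets of diameter $u$ [16]. Apply (A2) to the part where $\mathcal F_i$ is nearest and $\Lambda\le2^n$, and sum over $n$. This gives
$$
\mathbb E\big[u^{\kappa}\Lambda^{-N-1}/m_u[\alpha]\big]\le C .
$$
So $(\iota_u[\alpha]-\kappa L_u)_+$ has bounded mean.

*Lower bound.* The map $\Theta=((g_f)_f,\alpha)$ has rank $k+\kappa_i$ almost everywhere on $\mathcal F_i$. Let $\mathcal J(g)$ be the largest Jacobian of any $k+\kappa(g)$ of its real coordinates, capped at $1$. Then $1/\mathcal J$ is tight.

On the set where $Q\le u^2$ and $\alpha$ lies in a given ball of radius $u$, the map $\Theta$ ranges in a ball of radius $2u$. The fibres of a semialgebraic map on a compact set have uniformly bounded volume in their generic dimension [16]. By the coarea formula, the integral of $\mathcal J$ over the part of this set nearest to $\mathcal F_i$ is at most $Cu^{k+\kappa_i}$.

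Thus $\mathcal J\nu_u$, restricted to that part, gives mass at most $Cu^{\kappa_i}$ to each ball. The second inequality in (A2) now yields
$$
\mathbb E\big[\max(\mathcal J,u^N)\,u^{-\kappa}\,m_u[\alpha]\big]\le C .
$$
By (T3), $\log\max(\mathcal J,u^N)$ has bounded mean. So $(\kappa L_u-\iota_u[\alpha])_+$ has bounded mean.

By (T2), $\mathbb E\,\kappa(g)$ converges with error $O(1/L_u)$. It remains to identify $\kappa_i$.

The differential of $\alpha$ restricts cocycles from $K$ to $I$. Its image contains the coboundaries of $I$, which have dimension $dV_b-\sum_j\dim H^0(\Gamma_j;\mathfrak g_\phi)$. The quotient is the image of $H^1(\Gamma;\mathfrak g_\phi)$ in $\bigoplus_j H^1(I_j;\mathfrak g_\phi)$. Since $\pi_1(I_j)\to\Gamma_j$ is onto, $H^1(\Gamma_j;\mathfrak g_\phi)$ injects into $H^1(I_j;\mathfrak g_\phi)$. The rank is therefore $dV_b-\gamma(\phi)$, which proves Result 3. $\square$

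## Appendix B: Computing the Entanglement on Surfaces

### 1. Boundary densities

Write $w^2=\sum_Rd_Rf_R\chi_R$. Since $w^2$ is a positive definite probability density tending to $\delta$, we have $0\le f_R\le1$ and $f_R\to1$.

Let $X$ be a connected cellulated surface with boundary. Give $F$ of its faces the weight $w^2$ and the others the weight $\delta$. The Migdal–Witten formula [17] states that the boundary edges then have the density
$$
Z_X^w=\sum_Rd_R^{\chi(X)}f_R^{F}\prod_j\chi_R(h_j). \tag{B1}
$$

Suppose $\chi(X)<0$. Weyl's dimension formula bounds $d_R$ below by $\prod_i(n_i+1)$, where $n_i$ are the Dynkin labels. So at most $C2^{3k/2}$ representations have $2^k\le d_R<2^{k+1}$. Their part of (B1) has $L^2$ norm at most $C2^{-k/4}$ and supremum norm at most $C2^{Ck}$.

By interpolation there is $p_0>2$ for which these parts decay geometrically in $L^{p_0}$, uniformly in $w$. Hence $Z_X^w$ converges in $L^{p_0}$ to the series $Z_X$ with $f_R=1$.

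### 2. Proof of Result 4

The sphere is covered by Result 2(iii). In any genus, a contractible circle contributes $d$ to (5). It remains to prove regularity, to show that each non-contractible circle has $\dim H^0=r$, and to show that the rank in (5) is $rm$. By (A5) we may choose the cell structure freely, with $\Phi=1$.

*Genus at least two.* Regularity here is known from the small-area limit of Yang–Mills theory [18]. The following argument also gives the extra information we need.

Let $X$ be a pair of pants or a one-holed torus such that all components of its complement $X'$ have negative Euler characteristic. Let $x,y$ be the holonomies of free generators lying in a spine of $X$. Insert the indicator of a set $U\subset G^2$ in the integral defining $Z^w_X$.

The result $Z^w_{X,U}$ lies between $0$ and $Z^w_X$. Its integral is the Haar measure $|U|$, because the faces can be integrated out one at a time by collapsing $X$ onto the spine. Interpolating between $L^1$ and $L^{p_0}$, we find for some $\eta>0$
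$$
\mu_\epsilon\{(x,y)\in U\}=\frac{\langle Z^w_{X,U},Z^w_{X'}\rangle}{\langle Z^w_X,Z^w_{X'}\rangle}\le C|U|^\eta ,
$$
since the denominator is at least $1$. So $(x,y)$ has an absolutely continuous law in every weak limit.

For Haar-almost every $(x,y)$, each of $x$, $y$, $xy$ and $[x,y]$ fixes exactly a Cartan subalgebra. Moreover, neither $\langle x,y\rangle$ nor $\langle x,yxy^{-1}\rangle$ fixes a nonzero vector of $\mathfrak g$, because two generic Cartan subalgebras of a semisimple algebra meet trivially.

Choose a system $\mathcal C$ of $m$ circles, one from each isotopy class, and complete it to a pants decomposition. Apply the above to each pair of pants, or to the one-holed torus it forms if two of its boundaries are glued together. Almost surely, each circle has $\dim H^0=r$, and no pair of pants has an invariant vector.

By Poincaré duality $H^2(\Sigma;\mathfrak g_\phi)=0$. The curvature map is then a submersion, so $\phi$ is regular. Likewise $H^2(\Sigma,\mathcal C;\mathfrak g_\phi)=0$, as it is dual to the invariants of the pieces of $\Sigma\setminus\mathcal C$. The restriction to $H^1(\mathcal C;\mathfrak g_\phi)$ is therefore onto, and has rank $rm$. Parallel circles add nothing to the rank.

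*Genus one.* Here $m\le1$. Use a single face $[x,y]$, with $x$ the class of the non-contractible circles if there are any. The density of $x$ is
$$
\sum_Rf_R|\chi_R(x)|^2\Big/\sum_Rf_R .
$$
By Weyl's character formula this is bounded by a constant times the inverse square modulus of the Weyl denominator, which is integrable on $G$.

So in any limit the centralizer of $x$ is almost surely a maximal torus, with Lie algebra $\mathfrak t$. Near such a point $\mathcal F$ is a manifold of dimension $d+r$. Also $H^1(\Gamma;\mathfrak g_\phi)=\mathfrak t\oplus\mathfrak t$, so the cocycles have dimension $(d-r)+2r$. Hence $\phi$ is regular, and the restriction to $\langle x\rangle$ has rank $r$. $\square$

### 3. Proof of Result 5

Let $Z_A^w$ and $Z_B^w$ be the products of (B1) over the pieces on each side. The halves of the mixed faces carry the weight $\delta$. These functions are the densities of $\alpha$ and $\beta$ under the weights of the unmixed faces.

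The unnormalized Schmidt coefficients are therefore the singular values of
$$
\mathcal T=\sqrt{Z_A^w}\;\mathcal K\,\sqrt{Z_B^w},\qquad \mathcal K=\mathcal K_w^{\otimes V_b},
$$
acting on $L^2(G^{V_b})$. Put $\Lambda=\|\mathcal K\|_\infty^{-2}$. From $\|\mathcal K\|_2=1$, (6) and Hölder's inequality, $\|\mathcal K\|_p\asymp\Lambda^{1/p-1/2}$ for all $p\ge1$.

For $f\ge0$ and $p\ge1$, the Lieb–Thirring inequality [19] states that $\operatorname{tr}(f\mathcal Kf)^p\le\operatorname{tr}f^p\mathcal K^pf^p$. The right side is $\int f^{2p}\cdot\operatorname{tr}\mathcal K^p$, since the kernel of $\mathcal K^p$ is constant on the diagonal. With Hölder's inequality this gives the Kato–Seiler–Simon bound
$$
\|f\mathcal Kf'\|_p\le\|f\|_{L^{2p}}\,\|f'\|_{L^{2p}}\,\|\mathcal K\|_p . \tag{B2}
$$

For a measurable set $U$, the condition $w^2\to\delta$ gives $\|[1_U,\mathcal K]\|_2\to0$. Interpolating with the trace and operator norms, $\|[1_U,\mathcal K]\|_p=o(\|\mathcal K\|_p)$ for $1<p<\infty$.

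Let $f,f'\ge0$ be step functions on a finite partition $\{U_i\}$. Up to an error $o(\|\mathcal K\|_p)$, the operator $f\mathcal Kf'$ is the direct sum of the blocks $f_if'_i\,1_{U_i}\mathcal K1_{U_i}$. By (B2),
$$
\|1_{U_i}\mathcal K1_{U_i}\|_p^p\le|U_i|\,\|\mathcal K\|_p^p .
$$
Taking $f=f'=1$ shows that each of these inequalities is asymptotically an equality. Hence
$$
\|f\mathcal Kf'\|_p^p\big/\|\mathcal K\|_p^p\to\int(ff')^p .
$$

By (B2) and the convergence in $L^{p_0}$, this extends to $\mathcal T$ for $1<p\le p_0$. After normalization,
$$
\frac{\operatorname{tr}\rho_A^q}{\operatorname{tr}\mathcal K^{2q}}\to\int\varrho^q,\qquad \tfrac12<q\le\tfrac{p_0}2 .
$$
The functions
$$
\Lambda^{q-1}\Big(\operatorname{tr}\rho_A^q-\operatorname{tr}\mathcal K^{2q}\int\varrho^q\Big)
$$
are holomorphic and uniformly bounded near $q=1$, and tend to zero for real $q$. By Vitali's theorem their derivatives at $q=1$ tend to zero. These derivatives equal $-S_A+V_bs_w-\int\varrho\log\varrho$. $\square$

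## Appendix C: Computing the Entanglement on the Heisenberg Manifold

### 1. The two-generator model

We use the notation of Sec. III. Put $n=|X\times Y|$ and $\delta=\max(|X|,|Y|)$, and let $Z$ be the imaginary part of $z=[x,y]$.

We have $|xy-yx|=2n$ in the quaternion norm, so $\operatorname{Re}z=1-2n^2$. The identities $\operatorname{Re}(x^{-1}z)=\cos a$ and $\operatorname{Re}(zy)=\cos b$ give
$$
X\cdot Z=2n^2\cos a,\qquad Y\cdot Z=-2n^2\cos b .
$$
It follows that
$$
Q=8|X\times Z|^2+8|Y\times Z|^2=32\,n^2\big(|X|^2+|Y|^2-2n^2\big).
$$

For $n>1/2$ we have $Q\asymp\cos^2a+\cos^2b+\cos^2\vartheta$, which contributes $O(u^3)$ to $W$. For $n\le1/2$ we have $Q\asymp n^2\delta^2$. Integrating first over $\vartheta$, a dyadic shell in $\delta$ has volume
$$
\asymp\int_{\rm shell}\min\big(|X|^2|Y|^2,\,u^2/\delta^2\big)\,da\,db\asymp\min(\delta^6,u^2).
$$
Thus $W\asymp u^2L_u$. The complement of the region $\{n\le1/2,\ \delta\ge u^{1/3}\}$ has probability $O(1/L_u)$. By (A4) it contributes $O(1)$ to the means below, so we restrict to this region.

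There $n\le Cu/\delta$ and $|X\cdot Z|/|X|\le2n|Y|\le Cu$. So $(x,z)$ lies within $O(u)$ of a conjugate of $(e^{a\mathbf i},e^{2n\mathbf j})$. The variable $h$ consists of two independent random conjugates of $(x,z)$.

*Upper bound.* In one shell, at resolution $u$, the angle $a$ takes $O(\delta/u)$ values and $n$ takes $O(1/\delta)$ values. Each of the two orbits needs $O\big((\delta/u)^2\delta^{-1}\big)$ sets to cover it. The image of the shell is thus covered by $C\delta^2u^{-5}$ sets of diameter $u$. Summing (A2) over the $O(L_u)$ shells, the positive part of
$$
\iota_u[h]-\log(L_u\,\delta^2u^{-5})
$$
has bounded mean.

*Lower bound.* Haar measure is proportional to $n\,da\,db\,dn/|\cos\vartheta|$. Introduce the bounded weight
$$
\mathcal J=|\cos\vartheta|\,(|X|/\delta)^4\,(n\delta/u).
$$
In each shell, each of the sets $\{|\cos\vartheta|\le\eta\}$, $\{|X|\le\eta\delta\}$ and $\{n\delta\le\eta u\}$ has volume $O(\eta u^2)$. So $\log\mathcal J$ and $\log(|X|/\delta)$ have bounded absolute mean.

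A ball of radius $u$ for $h$ fixes $a$ and $n$ up to $O(u)$. It confines each $q_j$ to a set of measure $O\big(u^3/(|X|^2n)\big)$. In one shell, $b$ ranges over a length $O(\delta)$. Multiplying these factors, one shell gives the ball a $\mathcal J\nu_u$-mass of at most $Cu^5\delta^{-2}/L_u$.

Only shells with $\delta\ge|X|/C$ meet the ball, where $X$ refers to its centre. Their total is at most $Cu^5|X|^{-2}/L_u$. The second inequality in (A2) now bounds the mean of the negative part. We conclude that
$$
\iota_u[h]\simeq5L_u+2\log\delta+\log L_u . \tag{C1}
$$

### 2. Passing to an arbitrary lattice

By (A5) and (A6), equation (C1) also holds for the extended lattice measure of Appendix A 4. Under that measure every shell has probability $O(1/L_u)$, with geometric decay below $u^{1/3}$. We must find the limit law of $\log\delta/\log u$.

Near each of the four points $(x,y)=(\pm1,\pm1)$, use the coordinates $(X,Y,\zeta)$, where $\zeta\in\mathbb R^k$ parametrizes $x'\theta(x,y)^{-1}$ near the identity. The extended measure is uniform on a set $\{Q^*\le u^2\}$. Here $Q^*$ is a maximum of sums of squares of analytic functions $\varphi$, and $\sqrt{Q^*}\asymp|\zeta|+n\delta$.

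Give $X,Y$ weight $1$ and $\zeta$ weight $3$. Each $\varphi$ starts at weight $3$, and we claim that its remainder is
$$
O\big((\delta+|\zeta|)(|\zeta|+n\delta)\big).
$$
For the terms involving $\zeta$ this is Taylor's theorem. At $\zeta=0$ the remainder vanishes on the cone $n=0$ and has gradient $O(\delta^3)$. The distance to that cone is at most $n/\delta$, so the remainder is $O(n\delta^2)$, as claimed.

Therefore $Q^*=Q^*_0\,(1+O(\delta+|\zeta|))$, with $Q_0^*$ semialgebraic and homogeneous of weight $6$. By scaling, the set $\{Q^*_0\le u^2,\ \delta_0<\delta\le2\delta_0\}$ has volume
$$
\delta_0^{6+3k}\,V(u/\delta_0^3).
$$
The comparison $\sqrt{Q_0^*}\asymp|\zeta|+n\delta$ gives $V(v)\asymp v^{2+k}$. By (A1), $V(v)/v^{2+k}$ then has a positive limit as $v\to0$.

Hence, for any $\eta>0$, all shells with $u^{1/3-\eta}\le\delta_0\le u^\eta$ have asymptotically equal probability. The others have total probability $O(\eta)+o(1)$. So $\log\delta/\log u$ becomes uniform on $[0,1/3]$, and (T3) gives
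$$
\mathbb E\log\delta=-L_u/6+O(1).
$$
Inserting (C1) into (A3), we see that $3V_b-\mathcal E/L$ has the same limit law as $1+2\log\delta/\log u$, which is uniform on $[1,5/3]$. Taking means gives $S_A=(3V_b-4/3)L+\log L+O(1)$. This proves Result 6. $\square$
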